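\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pib}{\overline{\Pi}}
\newcommand{\Hs}{(\mathbf{H}_*)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The spectrum and the exact convergence time of eigenfunction expansions for generalized Laguerre semigroups}
\author{Claude}
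\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized Laguerre semigroups are the non-local, non-self-adjoint Markov semigroups that are intertwined with the Laguerre diffusion by exponential functionals of subordinators. For every such semigroup we find the critical time after which its eigenfunction expansion converges in $L^2$ of the invariant law, and before which it diverges. This time is an explicit functional of the underlying Bernstein function, and it is finite if and only if a \emph{positive increase} condition holds. The proof rests on a new monotonicity property of the Stirling approximation to Bernstein--gamma functions along circles in the complex plane. We also determine the spectrum of every semigroup in the class, decide when it is compact, and obtain its exact exponential rate of convergence to equilibrium. No regularity of the L\'evy measure is assumed.
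\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Let $\xi$ be a spectrally negative L\'evy process that does not drift to $-\infty$. Its Laplace exponent has the form $\psi(u)=u\phi(u)$, with $\phi$ a Bernstein function. The Lamperti transform of $\xi$, viewed in logarithmic time, is an ergodic Markov process whose semigroup $(P_t)$ is called a generalized Laguerre semigroup. It is self-adjoint in $L^2$ of its invariant law $\nu$ when $\xi$ has no jumps, but in general it is not. It always has polynomial eigenfunctions $\Pc_n$ with eigenvalues $e^{-nt}$. They are averages of the classical Laguerre polynomials against the law of $I_\phi$, the exponential functional of the subordinator with exponent $\phi$. The central question about these semigroups is whether, with $\Vc_n$ the co-eigenfunctions,
\begin{equation}\label{eq:exp}
P_tf=\sum_{n\geq0}e^{-nt}\langle f,\Vc_n\rangle\Pc_n\qquad\text{for all }f\in L^2(\nu).
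\end{equation}

Minchev and Savov \cite{MS} obtained the asymptotics of the density of $I_\phi$ under a positive increase condition; see also Haas \cite{Haas}. Under one further assumption they showed that this density is analytic in a cone, and they pointed to the expansion \eqref{eq:exp} as a problem in which such analyticity has deep consequences. Here we solve that problem for every $\psi$. We prove that \eqref{eq:exp} holds for $t>\tau_\phi$ and fails for $t<\tau_\phi$, where
\begin{equation}\label{eq:tau}
\tau_\phi=-\ln\left(\liminf_{k\to\infty}\left(\frac{\phi(k+1)\phi(k+2)\cdots\phi(2k)}{\phi(1)\phi(2)\cdots\phi(k)}\right)^{\frac1{2k}}-1\right)\in[0,\infty].
\end{equation}
The time $\tau_\phi$ is finite exactly under the condition of \cite{MS}, imposed on $u/\phi(u)$ in place of $\phi$. We also compute the spectrum of $P_t$ in all cases, including those in which the series never converges.

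The spectral theory of these semigroups is due to Patie and Savov \cite{PS21}, who built on the moment formulas of Bertoin and Yor \cite{BY01,BY02}. Their memoir constructs $\Pc_n$ and $\Vc_n$ and studies when $\Vc_n\in L^2(\nu)$. It proves \eqref{eq:exp} for all $t>0$ when $\xi$ has a Brownian component. For certain other classes, of power type such as $\psi(u)\sim Cu^{1+\alpha}$, it proves \eqref{eq:exp} beyond explicit times, and in greater generality it gives expansions on smaller spaces of functions. For the Gauss--Laguerre family, convergence for $t>-\ln(2^\alpha-1)$ was obtained in \cite{PS17}. Rates of convergence to equilibrium for subclasses are found in \cite{MP,PS21,PV}. To the best of our knowledge, no necessary and sufficient condition for \eqref{eq:exp} was known, and neither the critical time nor the spectrum had been found for general $\psi$. The model for a result like \eqref{eq:tau} is the theorem of Davies and Kuijlaars \cite{DK} on the complex harmonic oscillator, whose eigenfunctions are explicit.

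The difficulty is to estimate $\|\Vc_n\|$. Testing $\Vc_n$ against monomials gives an easy lower bound. An upper bound requires control of a Bernstein--gamma function on a whole half-plane, where for irregular L\'evy measures it has no simple asymptotic form. Our main new tool is Theorem \ref{thm:circle}: the relevant Stirling exponent is monotone along every circle centred at $n$. Its maximum therefore lies on the real axis, and monomials are extremal on the exponential scale.

Section \ref{sec:prelim} fixes notation and collects the known facts that we use. The main results are in Section \ref{sec:main} and are illustrated in Section \ref{sec:examples}. Section \ref{sec:BG} states the new results on Bernstein--gamma functions. The proofs occupy Section \ref{sec:proofs}, and Appendix \ref{sec:append} contains elementary facts on Bernstein functions.

\section{Preliminaries}\label{sec:prelim}

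Let $m,\sigma^2\geq0$, and let $\Pi$ be a measure on $(0,\infty)$ with $\int\min\{y,y^2\}\Pi(\D y)<\infty$. We exclude the deterministic case $\sigma^2=0$, $\Pi=0$. With $\Pib(y)=\Pi((y,\infty))$, put for $\Re z\geq0$
\begin{equation}\label{eq:psi}
\begin{split}
\psi(z)&=mz+\sigma^2z^2+\int_0^\infty(e^{-zy}-1+zy)\Pi(\D y)=z\phi(z),\\
\phi(z)&=m+\sigma^2z+\int_0^\infty(1-e^{-zy})\Pib(y)\D y.
\end{split}
\end{equation}
On $(0,\infty)$ the function $\phi$ is increasing and concave. Moreover $\Re\phi(z)\geq\phi(\Re z)$ and $|\phi(z)|\leq C(1+|z|)$. Set $\rho=\phi(\infty)\in(0,\infty]$.

Let $\xi$ have Laplace exponent $\psi$, and let $Z$ be the associated self-similar Markov process of index one \cite{Lamperti}. It has no positive jumps. The generalized Laguerre semigroup is
\[
P_tf(x)=\Eb_x\big[f(e^{-t}Z_{e^t-1})\big],
\]
and its generator acts as
\[
\sigma^2xf''(x)+(m+\sigma^2-x)f'(x)+\frac1x\int_0^\infty\big(f(xe^{-y})-f(x)+xyf'(x)\big)\Pi(\D y).
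\]

Let $W_\phi$ be the Bernstein--gamma function of $\phi$ and write $M(z)=W_\phi(z+1)$. Thus $M(z)=\phi(z)M(z-1)$ and $M(k)=\phi(1)\cdots\phi(k)$. We use the following known facts.

\textbf{(F1)} \cite{BY02,PS21}. The process $Z$ is Feller on $[0,\infty)$. Started from $0$, $Z_s$ has the law of $sV$, where $\Eb[V^z]=M(z)$ for $\Re z\geq0$. The variable $V$ has a density $\nu$, positive on $(0,\rho)$ and zero beyond $\rho$. With $p_k(x)=x^k/M(k)$,
\begin{equation}\label{eq:mom}
\Eb_x[p_k(Z_s)]=\sum_{j=0}^k\binom kj s^{k-j}p_j(x).
\end{equation}

\textbf{(F2)} \cite{BY01}. If $I_\phi$ is independent of $V$, then $VI_\phi$ is standard exponential, and $\Eb[I_\phi^k]=k!/M(k)$.

\textbf{(F3)} \cite{BY02,PS21}. If $m>0$, then $I=\int_0^\infty e^{-\xi_s}\D s$ is self-decomposable, and $\Eb[I^{-k}]=\phi(0)\phi(1)\cdots\phi(k-1)$ for $k\geq1$.

\textbf{(F4)} \cite{Berg}; see also \cite[Section 2]{MSsurvey}. Let $U$ be the potential measure of the possibly killed subordinator with exponent $\phi$. Put $\mathsf k=U*(\sigma^2\delta_0+y\Pib(y)\D y)$ and $\varrho(\D y)=\mathsf k(\D y)/(y(e^y-1))$. Then
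\[
\log M(z)=z\ln\phi(1)+\int_0^\infty\big(e^{-zy}-1-z(e^{-y}-1)\big)\varrho(\D y).
\]

\textbf{(F5)} \cite[Theorem 2.9]{BS}; see also \cite[Section 5]{MS}. Let $L(z)=\int_1^z\log\phi(w)\D w$, with the principal logarithm. There is a bounded function $E_\phi$ on $\Re z>0$ such that
\[
M(z)=\sqrt{\phi(1)/\phi(z+1)}\;e^{L(z+1)-E_\phi(z)}.
\]

We write $\nu$ also for the law of $V$, and $\nu_c(x)=\nu(x/c)/c$ for the law of $cV$. By (F1) and the Markov property,
\begin{equation}\label{eq:dyn}
\nu_cP_t=\nu_{1+(c-1)e^{-t}},\qquad P_tp_k=\sum_{j=0}^k\binom kje^{-jt}(1-e^{-t})^{k-j}p_j.
\end{equation}
In particular $\nu$ is invariant, and $P_t$ is a contraction of $L^2(\nu)$. Norms and inner products refer to this space. Polynomials are dense in it, because $M(k)\leq C^kk!$ gives $V$ an exponential moment. By \eqref{eq:dyn},
\[
\Pc_n=\sum_{k=0}^n(-1)^k\binom nkp_k\qquad\text{satisfies}\qquad P_t\Pc_n=e^{-nt}\Pc_n.
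\]
For a polynomial $p$, let $c_n(p)$ be the coefficient of $\Pc_n$ in $p$. Binomial inversion gives
\begin{equation}\label{eq:cn}
c_n(p_k)=(-1)^n\binom kn.
\end{equation}
If $c_n$ is bounded on $L^2(\nu)$, it is represented by the co-eigenfunction $\Vc_n$, and we put $\En_nf=\langle f,\Vc_n\rangle\Pc_n$. Otherwise we say that $\Vc_n$ does not exist and set $\|\Vc_n\|=\|\En_n\|=\infty$.

Finally, define
\begin{equation}\label{eq:ell}
\ell_\phi=\liminf_{s\to\infty}\frac1s\int_1^s\ln\frac{\phi(2u)}{\phi(u)}\D u\in[0,\ln2],\qquad \tau_\phi=-\ln(e^{\ell_\phi}-1).
\end{equation}
This agrees with \eqref{eq:tau}, by \eqref{eq:D} below. The following condition is not a standing assumption; it will turn out to be the criterion.

\textbf{Condition $\Hs$:} $\liminf_{u\to\infty}u\phi'(u)/\phi(u)>0$. By Proposition \ref{prop:A}, this is the same as
\begin{equation}\label{eq:levy}
\limsup_{x\to0+}\frac{x\big(m+\int_{(x,\infty)}y\,\Pi(\D y)\big)}{\sigma^2+\int_0^\infty\min\{x,y\}^2\,\Pi(\D y)}<\infty.
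\end{equation}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\psi$ as in \eqref{eq:psi},
\begin{equation}\label{eq:growth}
\limsup_{n\to\infty}\frac1n\ln\|\En_n\|=\limsup_{n\to\infty}\frac1n\ln\|\Vc_n\|=\tau_\phi,
\end{equation}
and $\tau_\phi<\infty$ if and only if $\Hs$ holds. Moreover:
\begin{enumerate}
\item If $t>\tau_\phi$, then all $\Vc_n$ exist and $P_t=\sum_ne^{-nt}\En_n$, with absolute convergence in trace norm. In particular \eqref{eq:exp} holds.
\item If $0<t<\tau_\phi$, then either some $\Vc_n$ does not exist, or the terms of the series \eqref{eq:exp} are unbounded for every $f$ in a dense $G_\delta$ subset of $L^2(\nu)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:MS}
The positive increase condition of \cite{MS} for a Bernstein function $\tilde\phi$ reads $\limsup_{u\to\infty}u\tilde\phi'(u)/\tilde\phi(u)<1$. For $\tilde\phi(u)=u/\phi(u)$ this is $\Hs$. When this $\tilde\phi$ is a Bernstein function, $\nu$ is the density of $I_{\tilde\phi}$. The hypothesis under which \cite{MS} analyses that density is then necessary and sufficient for \eqref{eq:exp} to hold at large times.
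\end{remark}

\begin{remark}
Theorem \ref{thm:main} makes no claim about the single time $t=\tau_\phi$.
\end{remark}

\begin{corollary}\label{cor:RV}
If $\phi(2u)/\phi(u)\to2^\alpha$ with $\alpha\in[0,1]$, in particular if $\phi$ is regularly varying with index $\alpha$, then
\[
\lim_{n\to\infty}\frac1n\ln\|\En_n\|=\tau_\phi=-\ln(2^\alpha-1).
\]
In general, \eqref{eq:exp} holds for all $t>0$ if and only if $\phi$ is regularly varying with index $1$.
\end{corollary}

We turn to the spectrum. Put
\[
\kappa=\frac{\Pib(0+)}{2\rho}\quad\text{if $\sigma^2=0$ and $\Pi$ is finite},\qquad \kappa=\infty\quad\text{otherwise}.
\]

\begin{theorem}\label{thm:spec}
For every $\psi$ as in \eqref{eq:psi} and every $t>0$, the spectrum of $P_t$ on $L^2(\nu)$ is
\[
\{e^{-nt}:n\geq0\}\cup\{\zeta\in\mathbb C:|\zeta|\leq e^{-\kappa t}\},
\]
and $P_t$ is compact if and only if $\kappa=\infty$. For each integer $0\leq N<\kappa$, the function $\Vc_N$ exists, the eigenvalue $e^{-Nt}$ is algebraically simple, and
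\begin{equation}\label{eq:asy}
\Big\|P_t-\sum_{n<N}e^{-nt}\En_n\Big\|\sim e^{-Nt}\|\En_N\|\qquad\text{as }t\to\infty.
\end{equation}
Furthermore $t^{-1}\ln\|P_t-\En_0\|\to-\min\{1,\kappa\}$, where $\En_0f=\int f\D\nu$.
\end{theorem}

\begin{remark}
The two theorems divide the class into three parts. If $\kappa<\infty$, the spectrum contains a disc. If $\kappa=\infty$ and $\Hs$ fails, the spectrum is discrete and \eqref{eq:exp} is an asymptotic expansion to all orders, yet it diverges at every time. Under $\Hs$ it converges after time $\tau_\phi$. The number $\kappa$ already appears in \cite{PS21}, as the threshold in $n$ for square integrability of $\Vc_n$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Stable processes and their lattice analogues}
For $\psi(u)=u^{1+\alpha}$ with $\alpha\in(0,1)$, and for the Gauss--Laguerre family of index $\alpha$, Corollary \ref{cor:RV} gives $\tau_\phi=-\ln(2^\alpha-1)$. Hence the time obtained in \cite{PS17} cannot be improved.

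Now take $m=\sigma^2=0$ and the purely atomic measure $\Pi=\sum_{j\geq1}2^{(1+\alpha)j}\delta_{2^{-j}}$. A shift of the summation index gives $\psi(2u)=2^{1+\alpha}\psi(u)+O(u)$, and $\phi(\infty)=\infty$. Thus $\phi(2u)/\phi(u)\to2^\alpha$, and the critical time is the same.

\subsection{The two extreme indices}
If $\Pib(y)=y^{-2}(\ln y)^{-2}$ near $0$ and $\sigma^2=0$, then $\phi(u)\sim u/\ln u$. The expansion holds for all $t>0$, although there is no Brownian component.

If $\phi(u)=\ln(1+u)$, the exponent of a Gamma subordinator, then $\Pib(y)=e^{-y}/y$. Here $\kappa=\infty$ and $\tau_\phi=\infty$. Every $P_t$ with $t>0$ is compact and has simple eigenvalues $e^{-nt}$, but \eqref{eq:exp} fails at every time.

\subsection{Compound Poisson jumps}
For $\phi(u)=u/(1+u)$ we have $\Pib(y)=e^{-y}$ and $\kappa=1/2$, and $\nu$ is uniform on $(0,1)$. Every centred polynomial decays at least as fast as $e^{-t}$. Nevertheless $\|P_t-\En_0\|=e^{-t/2+o(t)}$.

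\section{Some results on Bernstein--gamma functions}\label{sec:BG}

By (F5) and the bounds on $\phi$ in Section \ref{sec:prelim}, uniformly on $\Re z\geq1/2$,
\begin{equation}\label{eq:stir}
\ln|M(z)|=\Re L(z)+O(\ln(2+|z|)).
\end{equation}
Put $D(s)=\frac12L(2s)-L(s)$ for $s>0$. Then $D'(s)=\ln(\phi(2s)/\phi(s))\in[0,\ln2]$. Since $\|p_k\|^2=M(2k)/M(k)^2$,
\begin{equation}\label{eq:D}
\ln\|p_k\|=D(k)+O(\ln(2+k)),\qquad \ell_\phi=\liminf_{s\to\infty}\frac{D(s)}s=\liminf_{k\to\infty}\frac{\ln\|p_k\|}k.
\end{equation}
For $n\geq0$ and $\Re z>0$ define the continuous functions
\[
B_n(z)=\int_0^n\ln|z-u|\,\D u,\qquad S_n(z)=B_n(z)+\Re L(z)-\tfrac12L(2\Re z).
\]
The second is the Stirling approximation to the logarithm of $n!\,|\binom znM(z)|/\sqrt{M(2\Re z)}$.

\begin{theorem}\label{thm:circle}
For all $n\geq0$ and $\Re z>0$, we have $S_n(z)\leq S_n(n+|z-n|)$.
\end{theorem}

\begin{corollary}\label{cor:bound}
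Let $R,\delta>0$ satisfy $\ln(1+R)+6\delta\leq\ell_\phi$, and let $g\geq0$. There is $C$ such that, for all integers $n\geq0$ and all $\Re z\geq1/2$,
\begin{equation}\label{eq:bound}
\left|\binom{z-g}{n}M(z)\right|\leq CR^{-n}e^{-5\delta|z|}\sqrt{M(2\Re z)}.
\end{equation}
In particular, under $\Hs$ the density $\nu$ is analytic in the cone $|\arg\zeta|<\arcsin(e^{-\tau_\phi})$.
\end{corollary}

\begin{remark}
In the situation of Remark \ref{rem:MS}, this gives analyticity of the density of $I_{\tilde\phi}$ in an explicit cone, without the additional assumption on the L\'evy tail made in \cite{MS}.
\end{remark}

The norm of $\Vc_n$ involves $1/\nu$, whose behaviour near $0$ may be irregular. The next lemma replaces $V$ by a more convenient factor.

\begin{lemma}\label{lem:factor}
Let $\delta>0$. There are $\gamma>0$ and independent random variables $Y$ and $S\geq0$ such that $Y-S$ has the law of $\ln V$ and the following hold.
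\begin{enumerate}
\item $M_1(z)=\Eb[e^{zY}]$ is holomorphic on $\Re z>-\gamma$, and $|M_1(z)|\leq C|M(z)|$ for $\Re z\geq0$. For each real $b$, the ratio $|M_1(a+ib)|/M_1(a)$ is non-decreasing in $a>-\gamma$.
\item $\Pb(V\leq x)\geq cx^\gamma$ for $0<x\leq1$, with $c>0$.
\item If $\rho=\infty$, then $\Pb(Y\in\D y)\geq q(y)\D y$ for a positive function $q$ with
\begin{equation}\label{eq:q}
\frac1{q(y)}\leq C\Big(e^{-\gamma y}+\sum_{k\geq1}\frac{e^{k(y+4\delta)}}{M(k)}\Big),\qquad y\in\Rb.
\end{equation}
\end{enumerate}
\end{lemma}

\section{Proofs}\label{sec:proofs}

Positive constants $c,C$ may change from line to line. They may depend on $\psi$ and on fixed parameters, but not on $n$, $k$ or $z$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $\|\Pc_n\|$ does not affect the exponential rate. Let $\mathcal L_n$ be the Laguerre polynomials, orthonormal for the standard exponential law. By (F2), $\Pc_n(x)=\Eb[\mathcal L_n(xI_\phi)]$, so Jensen's inequality gives $\|\Pc_n\|\leq1$, as observed in \cite{PS21}. Since $M(k)\geq\phi(1)^k$,
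\[
|\Pc_n(x)-1|\leq e^{nx/\phi(1)}-1\leq\tfrac12\qquad\text{for }0\leq x\leq\phi(1)/(3n).
\]
Lemma \ref{lem:factor}(2) therefore yields $\|\Pc_n\|\geq cn^{-\gamma/2}$. As $\|\En_n\|=\|\Pc_n\|\|\Vc_n\|$, it suffices to prove \eqref{eq:growth} for $\|\Vc_n\|$.

\emph{Lower bound.} By \eqref{eq:cn}, for all $n$ and $k$,
\begin{equation}\label{eq:lower}
\|\Vc_n\|\geq\binom kn\frac1{\|p_k\|}.
\end{equation}
Let $\ln(1+R)>\ell_\phi$ and fix $n_0$. For every $k$,
\[
\sum_{n\geq n_0}R^n\|\Vc_n\|\geq\frac{(1+R)^k-O(k^{n_0})}{\|p_k\|}.
\]
By \eqref{eq:D}, the right-hand side is unbounded in $k$. So the series is infinite for every $n_0$, and $\limsup\|\Vc_n\|^{1/n}\geq1/R$. Letting $R\downarrow e^{\ell_\phi}-1$ gives the lower bound in \eqref{eq:growth}.

\emph{Upper bound.} We may assume $\ell_\phi>0$, which forces $\rho=\infty$. Fix $R,\delta>0$ with $\ln(1+R)+6\delta\leq\ell_\phi$, and take $Y,S,\gamma,q$ from Lemma \ref{lem:factor}. By item (1) of that lemma and \eqref{eq:bound} with $n=0$, the function $M_1$ decays exponentially along vertical lines in $\Re z>-\gamma$, locally uniformly in $\Re z$. Hence
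\[
w_n(y)=\frac1{2\pi i}\int_{\Re z=a}e^{-zy}\binom znM_1(z)\,\D z
\]
does not depend on $a>-\gamma$, and $\int_\Rb e^{zy}w_n(y)\D y=\binom znM_1(z)$. For every polynomial $p$,
\[
c_n(p)=(-1)^n\,\Eb\int_\Rb p(e^{y-S})w_n(y)\,\D y.
\]
Indeed, for $p(x)=x^k$ both sides equal $(-1)^n\binom knM(k)$. We also have $\Eb\int|p(e^{y-S})|^2q(y)\D y\leq\|p\|^2$. The Cauchy--Schwarz inequality and \eqref{eq:q} now give
\begin{equation}\label{eq:CS}
\|\Vc_n\|^2\leq\int_\Rb\frac{|w_n|^2}{q}\,\D y\leq C\int_\Rb|w_n|^2e^{-\gamma y}\D y+C\sum_{k\geq1}\frac{e^{4\delta k}}{M(k)}\int_\Rb|w_n|^2e^{ky}\D y.
\end{equation}
By Plancherel's theorem, for $a>-\gamma$,
\[
\int_\Rb|w_n|^2e^{2ay}\D y=\frac1{2\pi}\int_\Rb\left|\binom{a+ib}nM_1(a+ib)\right|^2\D b.
\]
Taking $a=k/2$ and using \eqref{eq:bound} with $g=0$, the sum in \eqref{eq:CS} is at most
\[
CR^{-2n}\sum_{k\geq1}\int_\Rb e^{4\delta k-10\delta|k/2+ib|}\D b\leq CR^{-2n}.
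\]
For $a=-\gamma/2$, Lemma \ref{lem:factor}(1) gives $|M_1(-\gamma/2+ib)|\leq C|M(1/2+ib)|$. So \eqref{eq:bound}, with $z=1/2+ib$ and $g=(\gamma+1)/2$, bounds the first term in \eqref{eq:CS} by $CR^{-2n}$ as well. Thus $\|\Vc_n\|\leq CR^{-n}$ for all $n$ and every $R<e^{\ell_\phi}-1$. This proves \eqref{eq:growth}.

\emph{Conclusion.} The criterion for $\tau_\phi<\infty$ is Proposition \ref{prop:A}(1). If $t>\tau_\phi$, then $\sum e^{-nt}\|\En_n\|<\infty$. Each $\En_n$ has rank one, so the series converges absolutely in trace norm. Its sum agrees with $P_t$ on every $\Pc_j$, hence everywhere. If $t<\tau_\phi$ and all $\Vc_n$ exist, then $\sup_ne^{-nt}\|\En_n\|=\infty$, and the Banach--Steinhaus theorem gives item (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RV}]
Here $\ell_\phi=\alpha\ln2$ and $\ln\|p_k\|=(\ell_\phi+o(1))k$. For $R>0$ take $k=\lceil n(1+R)/R\rceil$, so that $\binom kn=(1+R)^kR^{-n}e^{o(n)}$. Then \eqref{eq:lower} gives
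\[
\liminf_{n\to\infty}\frac1n\ln\|\Vc_n\|\geq-\ln R+\frac{1+R}R\big(\ln(1+R)-\ell_\phi\big).
\]
Choose $R=2^\alpha-1$ if $\alpha>0$, and let $R\downarrow0$ if $\alpha=0$. Together with Theorem \ref{thm:main} and the bounds on $\|\Pc_n\|$, this proves the first claim. The second follows from Theorem \ref{thm:main} and Proposition \ref{prop:A}(2).
\end{proof}

The proof of Theorem \ref{thm:spec} needs two lemmas. Let $K_s(x,\cdot)$ be the law of $Z_s$ under $\Pb_x$. If $\kappa=\infty$, put $J_s=K_s$. If $\kappa<\infty$, put $J_s(x,B)=\Pb_x(Z_s\in B,\ Z\text{ jumps in }(0,s])$.

\begin{lemma}\label{lem:smooth}
For all $s,l,\varepsilon>0$ there is a finite absolutely continuous measure $\mu$ such that $J_s(x,B)\leq\mu(B)+\varepsilon$ for all $0<x\leq l$ and all Borel sets $B$.
\end{lemma}

\begin{proof}
Let $T_a=\inf\{r:Z_r>a\}$. By \eqref{eq:mom}, $Z_r-\phi(1)r$ is a martingale. As there are no positive jumps,
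\begin{equation}\label{eq:ET}
\Eb_x[T_a]\leq(a-x)/\phi(1)\quad\text{and}\quad Z_{T_a}=a\qquad\text{for }x<a.
\end{equation}
The finite measure $G_a=\int_0^sK_r(a,\cdot)\D r$ is absolutely continuous. Indeed, by the strong Markov property at $T_a$ it is dominated by $\int_0^\infty K_r(0,\cdot)\D r=\int_0^\infty\nu_r\D r$.

We shall use the following consequence of the strong Markov property. Suppose that on an event $A\in\mathcal F_\theta$ a stopping time $\theta$ satisfies $\theta\leq s$ and $Z_\theta=a$. Suppose also that $\Pb_x(\theta\in\D r,A)$ is at most $C\D r$ plus a measure of mass $\varepsilon$. Then
\begin{equation}\label{eq:princ}
\Pb_x(Z_s\in B,A)\leq CG_a(B)+\varepsilon.
\end{equation}
We shall apply this with finitely many levels $a$ and with $C$ independent of $x$. The total loss of mass will be a fixed multiple of $\varepsilon$, which suffices.

Under $\Pb_0$ the process $(T_a)_{a>0}$ is self-similar, stochastically continuous and has independent increments. Hence $T_b$ is self-decomposable, and its L\'evy measure is absolutely continuous \cite[Sections 15--16]{Sato}. The same is true of the smaller L\'evy measure of $T_b-T_a$. The total mass $\Lambda(a,b)$ of the latter is the mean number of jumps of $T$ in $(a,b]$. Consequently the singular part of the law of $T_b-T_a$ has mass at most $e^{-\Lambda(a,b)}$. For $x\leq a$, the law of $T_b$ under $\Pb_x$ is the convolution of this law with another one. So there is $C=C(a,b,\varepsilon)$ such that
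\begin{equation}\label{eq:Tb}
\Pb_x(T_b\in\D r)\leq C\D r+\text{a measure of mass at most }\varepsilon+e^{-\Lambda(a,b)},\qquad x\leq a.
\end{equation}

\emph{The case $\kappa=\infty$.} Almost surely $Z$ is increasing on no time interval. If $T$ were continuous on an interval of levels, $Z$ would be increasing on its image. Thus $T$ has infinitely many jumps in $(a,b]$, and $\Lambda(a,b)=\infty$. Choose $h>0$ with $2h\leq\varepsilon s\phi(1)$. For $x\in((j-1)h,jh]$ take $\theta=T_{(j+1)h}$. Then $\Pb_x(\theta>s)\leq\varepsilon$ by \eqref{eq:ET}. Now apply \eqref{eq:Tb} with $a=jh$ and $b=(j+1)h$, followed by \eqref{eq:princ}. Only finitely many $j$ are needed.

\emph{The case $\kappa<\infty$.} Now $Z$ increases at speed $\rho$ and jumps from $z$ to $ze^{-y}$ at rate $\Pi(\D y)/z$. Put $\lambda=\Pib(0+)$ and $b=\varepsilon s\phi(1)$. The mass $\Lambda(a,b)$ is positive, depends only on $b/a$, and is additive over adjacent intervals. So we may fix $a_0\in(0,b)$ with $e^{-\Lambda(a_0,b)}\leq\varepsilon$. For $x\leq a_0$ we argue as above with $\theta=T_b$.

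Let $a_0<x\leq l$. The time $r$ and size $y$ of the first jump have joint law at most $a_0^{-1}\D r\,\Pi(\D y)$. Choose $h\in(0,1)$ with
\[
a_0^{-1}\big(s\,\Pi([h,1/h]^c)+h\lambda\big)\leq\varepsilon.
\]
At a cost of $\varepsilon$ we may then assume that $y\in[h,1/h]$ and $r\leq s-h$. The position after the jump is $(x+\rho r)e^{-y}\in[a_0e^{-1/h},l+\rho s]$. Take a grid of levels with mesh $h'\leq\rho h$ so small that $\lambda h'e^{1/h}\leq\varepsilon\rho a_0$. With conditional probability at least $1-\varepsilon$, the process reaches the next level $a$ of the grid without a further jump. It does so at the time
\[
\theta=r+\big(a-(x+\rho r)e^{-y}\big)/\rho\leq s.
\]
For fixed $a$ and $y$ this is affine in $r$, with slope at least $1-e^{-h}$. On the event in question $\theta$ therefore has density at most $\lambda/(a_0(1-e^{-h}))$. Summing \eqref{eq:princ} over the finitely many relevant levels completes the proof.
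\end{proof}

The next lemma uses the link between $\nu$ and self-decomposable laws that was exploited in \cite{PS21}.

\begin{lemma}\label{lem:concave}
If $\rho=\infty$, then $u\mapsto\ln\nu(e^u)$ is concave on some half-line $[u_0,\infty)$, and its slope tends to $-\infty$.
\end{lemma}

\begin{proof}
For $\theta\geq1$ the function $u\phi(u+\theta)$ is again of the form \eqref{eq:psi}, with $m$ and $\Pib(y)$ replaced by $\phi(\theta)>0$ and $e^{-\theta y}\Pib(y)$. By (F3), its exponential functional $I$ is self-decomposable and $\Eb[I^{-k}]=M(\theta-1+k)/M(\theta-1)$. These moments determine the law. Thus $1/I$ has density proportional to $x^{\theta-1}\nu(x)$, and $I$ has density proportional to $y^{-\theta-1}\nu(1/y)$. Self-decomposable densities are unimodal \cite{Yamazato} and continuous in the interior of their support \cite[Section 28]{Sato}. Writing $G(u)=\ln\nu(e^u)$, we conclude that $G(u)+ku$ is unimodal, and eventually non-increasing, for every real $k\geq2$.

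Let $G(u)+3u$ be non-increasing on $[u_0,\infty)$. Suppose that $u_0\leq u_1<u_2<u_3$ and that the chord of $G$ over $[u_1,u_2]$ has smaller slope than the chord over $[u_2,u_3]$. Both slopes are at most $-3$, so some number $-k<-3$ lies strictly between them. Then $G(u)+ku$ is smaller at $u_2$ than at $u_1$ and $u_3$, which contradicts unimodality. Hence $G$ is concave on $[u_0,\infty)$. Its slope is eventually at most $-k$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
We begin with the standard splitting into a compact part and a small part. If a kernel $0\leq A\leq P_t$ has all its rows of mass at most $\varepsilon$, then $|Af|^2\leq\varepsilon P_t|f|^2$. By invariance of $\nu$,
\begin{equation}\label{eq:small}
\|A\|\leq\sqrt\varepsilon.
\end{equation}
Let $\tilde J_t(x,B)=J_{e^t-1}(x,e^tB)$, so that $\tilde J_t\leq P_t$. For $\nu$-almost every $x$, the measure $P_t(x,\cdot)$ is carried by $(0,\rho)$, where $\nu$ is positive. For these $x$, Lemma \ref{lem:smooth} gives $\tilde J_t(x,B)\leq C\nu(B)+2\varepsilon$, provided that $x\leq l$. So $\one_{(0,l]}\tilde J_t$ is the sum of two kernels. One has a bounded density with respect to $\nu$ and is Hilbert--Schmidt. The other has norm at most $\sqrt{2\varepsilon}$ by \eqref{eq:small}. Therefore
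\begin{equation}\label{eq:local}
\one_{(0,l]}\tilde J_t\text{ is compact for all }t>0,\ l<\infty.
\end{equation}

\emph{The essential norm of $P_t$ is at most $e^{-\kappa t}$.} If $\rho<\infty$, take $l=\rho$ in \eqref{eq:local}. When $\kappa=\infty$ this shows that $P_t$ is compact. When $\kappa<\infty$, the mass of $(P_t-\tilde J_t)(x,\cdot)$ is the probability of no jump before time $e^t-1$. For $x\leq\rho$ it equals
\[
\big(1+\rho(e^t-1)/x\big)^{-2\kappa}\leq e^{-2\kappa t},
\]
and \eqref{eq:small} applies.

Let now $\rho=\infty$, so that $\kappa=\infty$. By \eqref{eq:local}, $P_{2t}$ differs from $\one_{(l,\infty)}P_t\one_{(l,\infty)}P_t$ by a compact operator. It is enough to show that $\|\one_{(l,\infty)}P_t\one_{(l,\infty)}\|\to0$ as $l\to\infty$. Split this kernel as $A+B$, where $A$ contains the transitions from $x$ to $y\geq x$, and $B$ those to $y<x$.

By \eqref{eq:dyn} and Markov's inequality, $\limsup_{x\to\infty}P_t(x,[x,\infty))\leq e^{-kt}$ for every $k$. Hence $\|A\|\to0$ by \eqref{eq:small}. For $B$, put $r_c=\nu_c/\nu$ and $c'=1+e^{-t}<2$. By Lemma \ref{lem:concave}, $r_2$ is non-decreasing on $(l,\infty)$ for large $l$, and $r_{c'}(y)/r_2(y)\to0$ as $y\to\infty$. Using $\nu_2P_t=\nu_{c'}$ we obtain
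\begin{align*}
\|Bf\|^2&\leq\int_l^\infty\nu(\D x)\int_{(l,x)}P_t(x,\D y)|f(y)|^2\\
&\leq\int_0^\infty\nu_2(\D x)\int_{(l,\infty)}P_t(x,\D y)\frac{|f(y)|^2}{r_2(y)}
=\int_l^\infty|f|^2\frac{r_{c'}}{r_2}\,\D\nu.
\end{align*}
So $\|B\|\to0$ too, and $P_{2t}$ is compact for every $t>0$.

\emph{The spectrum outside the disc.} By the bound on the essential norm, every spectral point $\zeta$ with $|\zeta|>e^{-\kappa t}$ is isolated and has a Riesz projection $\mathsf Q_\zeta$ of finite rank. We have $\mathsf Q_\zeta\Pc_j=\Pc_j$ if $\zeta=e^{-jt}$, and $\mathsf Q_\zeta\Pc_j=0$ otherwise. The $\Pc_j$ span a dense subspace and $\mathsf Q_\zeta\neq0$. Hence $\zeta=e^{-Nt}$ for some integer $N<\kappa$, and $\mathsf Q_\zeta p=c_N(p)\Pc_N$ on polynomials. Conversely, each $e^{-Nt}$ is an eigenvalue. So for $N<\kappa$ the function $\Vc_N$ exists and $\mathsf Q_\zeta=\En_N$ has rank one.

\emph{The disc.} If $\kappa=\infty$, the disc is $\{0\}$, which lies in the spectrum by compactness. Let $\kappa<\infty$. Then $j(\rho-\phi(j))\to\Pib(0+)$, so $M(k)=\rho^kk^{-2\kappa+o(1)}$ and $\|p_k\|=k^{\kappa+o(1)}$. Since $\binom wk=O(k^{-1-\Re w})$, the series
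\[
\Pc_w=\sum_{k\geq0}(-1)^k\binom wkp_k
\]
converges absolutely in $L^2(\nu)$ when $\Re w>\kappa$. Its sum is non-zero, being a power series on $[0,\rho)$ that equals $1$ at the origin. Apply \eqref{eq:dyn} term by term. The resulting double series converges absolutely, and
\[
\sum_{k\geq j}(-1)^k\binom wk\binom kje^{-jt}(1-e^{-t})^{k-j}=(-1)^j\binom wje^{-wt}.
\]
Thus $P_t\Pc_w=e^{-wt}\Pc_w$. Every $\zeta$ with $0<|\zeta|<e^{-\kappa t}$ is an eigenvalue. The closed disc therefore lies in the spectrum, and $P_t$ is not compact.

\emph{Large times.} Let $N<\kappa$. The restriction of $P_1$ to the kernel of $\En_0+\dots+\En_N$ has spectral radius $e^{-\min\{N+1,\kappa\}}$. By the spectral radius formula and the semigroup property,
\[
\frac1t\ln\Big\|P_t-\sum_{n\leq N}e^{-nt}\En_n\Big\|\longrightarrow-\min\{N+1,\kappa\}<-N.
\]
This gives \eqref{eq:asy}. The case $N=0$ is the last claim.
\end{proof}

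It remains to prove the statements of Section \ref{sec:BG}.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
For $z=a+ib$ with $a,b>0$, formula \eqref{eq:psi} and the inequality $\sin(by)\leq by$ give
\[
\frac{\Im\psi(z)}b=m+2\sigma^2a+\int_0^\infty\Big(y-e^{-ay}\frac{\sin(by)}b\Big)\Pi(\D y)\geq\psi'(a).
\]
By concavity of $\phi$, we have $\psi'(a)=\phi(a)+a\phi'(a)\geq\phi(2a)$. Hence
\begin{equation}\label{eq:key}
\Im\psi(a+ib)\geq b\,\phi(2a).
\end{equation}

Since $S_n$ is continuous and $S_n(\bar z)=S_n(z)$, it is enough to treat $z=n+re^{i\beta}$ with $0<\beta<\pi$. Decreasing $\beta$ increases $\Re z$, so the arc from $z$ to $n+r$ stays in the right half-plane. We show that $S_n$ is non-increasing in $\beta$ along it.

In the open first quadrant, $B_n+\Re L$ is the real part of a holomorphic function with derivative $\log z+\log\phi(z)-\log(z-n)$. Put
\[
\vartheta=\arg z+\arg\phi(z),\qquad X=\ln\frac{|\psi(z)|}{r\phi(2a)},\qquad a=\Re z.
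\]
Then $-\pi/2<\vartheta<\pi$, and \eqref{eq:key} gives $\sin\vartheta>0$. So $\vartheta\in(0,\pi)$. By the chain rule,
\begin{equation}\label{eq:deriv}
\frac{\D}{\D\beta}S_n(n+re^{i\beta})=\Re\Big[ire^{i\beta}\big(X+i(\vartheta-\beta)\big)\Big]=-r\big(X\sin\beta+(\vartheta-\beta)\cos\beta\big).
\end{equation}
Inequality \eqref{eq:key} reads $|\psi(z)|\sin\vartheta\geq r\phi(2a)\sin\beta$. Since $\ln\sin$ is concave on $(0,\pi)$,
\[
X\geq\ln\sin\beta-\ln\sin\vartheta\geq-(\vartheta-\beta)\cot\beta.
\]
Thus \eqref{eq:deriv} is non-positive, and letting $\beta\downarrow0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
Let $s=n+|z-n|$, so that $s\geq\max\{n,|z|\}$. The function $u\mapsto\ln|z-u|$ first decreases and then increases. Its integral over any subinterval of $[-1,n+g+1]$ of length at most one lies between $-C$ and $C\ln(2+s)$. Comparing a sum with an integral on each monotone piece gives
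\[
\sum_{j=0}^{n-1}\ln|z-g-j|\leq B_n(z)+C\ln(2+s).
\]
Together with \eqref{eq:stir} and Theorem \ref{thm:circle}, this yields
\[
\frac{\left|\binom{z-g}nM(z)\right|}{\sqrt{M(2\Re z)}}\leq(2+s)^C\,\frac{e^{S_n(z)}}{n!}\leq(2+s)^C\,\frac{e^{B_n(s)-D(s)}}{n!}.
\]
Now $B_n(s)=s\ln s-(s-n)\ln(s-n)-n$ and $n!\geq(n/e)^n$. Therefore
\[
\frac{e^{B_n(s)}}{n!}\leq\frac{s^s}{n^n(s-n)^{s-n}}\leq(1+R)^sR^{-n},
\]
where the last step is the weighted inequality of arithmetic and geometric means. By \eqref{eq:D}, $D(s)\geq(\ell_\phi-\delta/2)s-C$. Hence $(2+s)^C(1+R)^se^{-D(s)}\leq Ce^{-5\delta s}$. As $s\geq|z|$, this proves \eqref{eq:bound}.

For $|\omega-1|<R$, where $R<1$, we have $\omega^z=\sum_n\binom zn(\omega-1)^n$. So \eqref{eq:bound} shows that $|\omega^zM(z)|$ is bounded on the line $\Re z=1/2$. The argument of $\omega$ ranges over $(-\arcsin R,\arcsin R)$, and $R$ may be taken arbitrarily close to $e^{-\tau_\phi}$. Thus $M(1/2+ib)=O(e^{-\Theta|b|})$ for every $\Theta<\arcsin(e^{-\tau_\phi})$. Mellin inversion gives the analytic continuation of $\nu$.
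\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
By (F4), $-\ln V$ is infinitely divisible with L\'evy measure $\varrho$ and no Gaussian part. By Proposition \ref{prop:B}, there is $\gamma>0$ with $\varrho(\D y)\geq e^{-\gamma y}\D y$ on $[\delta,\infty)$. We may therefore write
\[
\ln V\overset{d}{=}Y_0-S_0-S
\]
with independent terms. Here $-Y_0$ has L\'evy measure $\one_{(0,\delta)}\varrho$. The variables $S_0$ and $S$ are compound Poisson, with L\'evy measures $e^{-\gamma y}\D y$ and $\varrho(\D y)-e^{-\gamma y}\D y$ on $[\delta,\infty)$. Put $Y=Y_0-S_0$.

The variable $Y_0$ has all exponential moments, so $M_1$ is holomorphic on $\Re z>-\gamma$. For $\Re z\geq0$ we have $M(z)=M_1(z)\Eb[e^{-zS}]$ and $|\Eb[e^{-zS}]|\geq e^{-2\varrho([\delta,\infty))}$. If $\varrho_1$ is the L\'evy measure of $-Y$, then
\[
\frac{|M_1(a+ib)|}{M_1(a)}=\exp\Big(-\int_0^\infty e^{-ay}(1-\cos by)\varrho_1(\D y)\Big).
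\]
This proves item (1).

The event that $S_0$ consists of exactly one jump shows that $\Pb(S_0\in\D y)\geq ce^{-\gamma y}\D y$ on $[\delta,\infty)$. Choose $y_0\geq\delta$ with $\Pb(Y_0\leq y_0)>0$. Then $\Pb(V\leq x)\geq\Pb(Y_0\leq y_0)\Pb(S_0\geq y_0-\ln x)$, which gives item (2).

The same bound on $S_0$ gives $\Pb(Y\in\D y)\geq q(y)\D y$, with
\[
q(y)=c\,\Eb\big[e^{-\gamma(Y_0-y)};\,Y_0\geq y+\delta\big].
\]
Let $\rho=\infty$, so that $Y_0$ is unbounded above. For every $y_1$ we then have $q(y)\geq c(y_1)e^{\gamma y}$ on $(-\infty,y_1]$, with $c(y_1)>0$.

For large $y$, tilt the law of $Y_0$ by $e^{kY_0}$. The tilted variance is $\int_{(0,\delta)}r^2e^{-kr}\varrho(\D r)$, which tends to $0$ as $k\to\infty$. The tilted mean $m_k$ tends to infinity. Its derivative in $k$ is the variance, so $m_{k+1}-m_k\to0$. For all large $y$ there is thus an integer $k\geq1$ with $m_k\in[y+2\delta,y+3\delta]$, and $k\to\infty$ with $y$. By Chebyshev's inequality, the tilted probability of $[y+\delta,y+4\delta]$ is at least $1/2$. Since $\Eb[e^{kY_0}]\geq M(k)$,
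\[
q(y)\geq c\,\Pb\big(Y_0\in[y+\delta,y+4\delta]\big)\geq c\,M(k)e^{-k(y+4\delta)}.
\]
The two lower bounds on $q$ give \eqref{eq:q}.
\end{proof}

\appendix
\section{Auxiliary results on Bernstein functions}\label{sec:append}

\begin{proposition}\label{prop:A}
Let $\phi$ be as in \eqref{eq:psi}.
\begin{enumerate}
\item The conditions $\ell_\phi>0$, $\Hs$ and \eqref{eq:levy} are equivalent.
\item $\ell_\phi=\ln2$ if and only if $\phi$ is regularly varying at infinity with index $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u\phi'(u)/\phi(u)\geq c$ for large $u$, then $\ell_\phi\geq c\ln2$. Conversely, let $\ell_\phi>0$ and put $\varepsilon=\ell_\phi/4$. The integrand in \eqref{eq:ell} is at most $1$ on $[1,\varepsilon s]$, and at most $\ln(\phi(2s)/\phi(\varepsilon s))$ on $[\varepsilon s,s]$. So $\phi(2s)\geq e^{\varepsilon}\phi(\varepsilon s)$ for large $s$. With $u=\varepsilon s$, concavity gives
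\[
(e^\varepsilon-1)\phi(u)\leq\phi(2u/\varepsilon)-\phi(u)\leq(2/\varepsilon)\,u\phi'(u),
\]
which is $\Hs$.

Let $Q(x)$ be the denominator in \eqref{eq:levy}. From \eqref{eq:psi},
\[
u\phi'(u)=\sigma^2u+\frac1u\int_0^\infty(1-e^{-uy}-uye^{-uy})\Pi(\D y).
\]
On $v>0$ we have $1-e^{-v}-ve^{-v}\asymp\min\{v,1\}^2$ and $e^{-v}-1+v\asymp\min\{v,1\}^2+v\one_{\{v>1\}}$. Hence
\[
u\phi'(u)\asymp uQ(1/u),\qquad\phi(u)\asymp uQ(1/u)+m+\int_{(1/u,\infty)}y\,\Pi(\D y).
\]
So $\Hs$ is equivalent to \eqref{eq:levy}.

For item (2), the function $\phi_*(u)=u/\phi(u)$ is non-decreasing. The equality $\ell_\phi=\ln2$ means that $s^{-1}\int_1^s\ln(\phi_*(2u)/\phi_*(u))\D u\to0$. This holds if $\phi_*$ is slowly varying. Conversely, restricting the integral to $[s/2,2s/3]$ gives $\phi_*(s)/\phi_*(2s/3)\to1$. For a monotone function this implies slow variation.
\end{proof}

\begin{proposition}\label{prop:B}
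For every $\delta>0$ there is $\gamma>0$ such that the measure $\varrho$ in (F4) satisfies $\varrho(\D y)\geq e^{-\gamma y}\D y$ on $[\delta,\infty)$.
\end{proposition}

\begin{proof}
If $\Pi=0$, then $\mathsf k(\D y)=e^{-my/\sigma^2}\D y$, and the claim is clear. Otherwise choose $h\in(0,\delta/4)$ with $\Pib(4h)>0$. The subordinator with exponent $\phi$ has L\'evy density at least $\Pib(4h)$ on $(0,4h)$.

It follows that there is $c\in(0,1)$ such that, for every $r\in[0,2h]$, this subordinator enters $[r,r+h/2]$ with probability at least $c$. Indeed, it suffices that a jump with size in $[r,r+h/4]$ occurs before the rest of the process has moved by $h/4$ or been killed. Applying the strong Markov property successively to intervals spaced $h$ apart, we see that for every $r\geq0$ it enters $[r,r+h/2]$ with probability at least $c^{1+r/h}$. Hence $U([r,r+h])\geq c^{1+r/h}U([0,h/2])$.

For $y\geq\delta$, the density of the absolutely continuous part of $\mathsf k$ is therefore at least
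\[
\int_{[y-2h,y-h]}(y-r)\Pib(y-r)\,U(\D r)\geq h\,\Pib(4h)\,U([0,h/2])\,c^{\,y/h}.
\]
Dividing by $y(e^y-1)$ and taking $\gamma$ large completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} A. Barker and M. Savov. Bivariate Bernstein-gamma functions and moments of exponential functionals of subordinators. \emph{Stochastic Process. Appl.} 131 (2021), 454--497.
\bibitem{Berg} C. Berg. On powers of Stieltjes moment sequences, II. \emph{J. Comput. Appl. Math.} 199 (2007), 23--38.
\bibitem{BY01} J. Bertoin and M. Yor. On subordinators, self-similar Markov processes and some factorizations of the exponential variable. \emph{Electron. Commun. Probab.} 6 (2001), 95--106.
\bibitem{BY02} J. Bertoin and M. Yor. On the entire moments of self-similar Markov processes and exponential functionals of L\'evy processes. \emph{Ann. Fac. Sci. Toulouse Math.} 11 (2002), 33--45.
\bibitem{DK} E. B. Davies and A. B. J. Kuijlaars. Spectral asymptotics of the non-self-adjoint harmonic oscillator. \emph{J. London Math. Soc.} 70 (2004), 420--426.
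\bibitem{Haas} B. Haas. Precise asymptotics for the density and the upper tail of exponential functionals of subordinators. arXiv:2106.08691.
\bibitem{Lamperti} J. Lamperti. Semi-stable Markov processes. I. \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972), 205--225.
\bibitem{MP} L. Miclo and P. Patie. On interweaving relations. \emph{J. Funct. Anal.} 280 (2021), 108816.
\bibitem{MS} M. Minchev and M. Savov. Asymptotics for densities of exponential functionals of subordinators. \emph{Bernoulli} 29 (2023).
\bibitem{MSsurvey} M. Minchev and M. Savov. Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114.
\bibitem{PS17} P. Patie and M. Savov. Cauchy problem of the non-self-adjoint Gauss--Laguerre semigroups and uniform bounds for generalized Laguerre polynomials. \emph{J. Spectr. Theory} 7 (2017), 797--846.
\bibitem{PS21} P. Patie and M. Savov. Spectral expansions of non-self-adjoint generalized Laguerre semigroups. \emph{Mem. Amer. Math. Soc.} 272 (2021), no. 1336.
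\bibitem{PV} P. Patie and A. Vaidyanathan. A spectral theoretical approach for hypocoercivity applied to some degenerate hypoelliptic, and non-local operators. \emph{Kinet. Relat. Models} 13 (2020), 479--506.
\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Yamazato} M. Yamazato. Unimodality of infinitely divisible distribution functions of class L. \emph{Ann. Probab.} 6 (1978), 523--531.
\end{thebibliography}

\end{document}
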